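\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability in real projective spaces]{Volume preserving stability in real projective spaces: short proofs in three cases and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viana's classification states that a compact two-sided volume preserving stable hypersurface of $\RP^{n+1}$ is totally umbilical or a Clifford quotient. We do not obtain it at full strength. We give short proofs in three cases: two moment matrices are linearly dependent, $n^2H^2\geq\frac43(n-1)$, or $H=0$. It follows that isoperimetric regions with at most $1/28$ of the total volume are geodesic balls, in every dimension. We also show that the min-max step in the arXiv version of Viana's proof is incorrect, and that no other choice among its test fields can replace that step.
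\end{abstract}

\maketitle

\section{Introduction}

\noindent A region of least perimeter for its volume has a boundary of constant mean curvature $H$, and the second variation of area is non-negative along deformations that keep the volume fixed. Hypersurfaces with these two properties are called volume preserving stable. In the round sphere the compact ones are geodesic spheres, by Barbosa, do Carmo and Eschenburg \cite{BCE}. Ritor\'e and Ros \cite{RR} classified them in $\RP^3$. The main theorem of Viana \cite{V}, from which he deduces the isoperimetric conjecture of Burago and Zalgaller \cite{BZ}, concerns all dimensions. We assume $n\geq2$ throughout.

\begin{statement}[{\cite[Theorem 1.2]{V}}]\label{statement}
Every compact two-sided volume preserving stable hypersurface immersed in $\RP^{n+1}$ is a geodesic sphere, the quotient of a Clifford hypersurface, or the double cover of a totally geodesic $\RP^n$.
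\end{statement}

Call these hypersurfaces \emph{standard}. The aim of this note was a simpler proof of Statement \ref{statement}. \textbf{That aim is met only in part.} We prove the following, where $x\in\Sp^{n+1}$ is the position vector and $N$ is the unit normal, both written as columns.

\begin{theorem}\label{main}
A compact two-sided volume preserving stable hypersurface $\Sigma$ immersed in $\RP^{n+1}$ is standard in each of these cases:
\begin{enumerate}
\item[(i)] the matrices $\int_\Sigma(NN^t-xx^t)$ and $\int_\Sigma Nx^t$ are linearly dependent;
\item[(ii)] $n^2H^2\geq\frac43(n-1)$;
\item[(iii)] $H=0$.
\end{enumerate}
In case \textup{(ii)}, either $\Sigma$ is a geodesic sphere, or equality holds and $\Sigma$ is the quotient of
\[
C_*=\Sp^1\Big(\sqrt{\tfrac{3}{n+2}}\Big)\times\Sp^{n-1}\Big(\sqrt{\tfrac{n-1}{n+2}}\Big).
\]
\end{theorem}

The quotient of $C_*$ is stable, so the constant in (ii) is the exact threshold above which only geodesic spheres occur.

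\begin{corollary}\label{balls}
An isoperimetric region of $\RP^{n+1}$ with volume at most $\frac1{28}|\RP^{n+1}|$ is a geodesic ball.
\end{corollary}

For $n\geq3$ and $0<n^2H^2<\frac43(n-1)$ we have no proof of Statement \ref{statement} without a further hypothesis such as (i). Moreover, the argument of \cite{V} has a gap when $H\neq0$. (All our references to \cite{V} are to the arXiv version; we have not seen the journal text.) That argument uses the fields
\begin{equation}\label{Phi}
\Phi_{a,b}=\langle N,a\rangle N-\langle x,a\rangle x+\langle x,b\rangle N,\qquad a,b\in\R^{n+2}.
\end{equation}
A min-max procedure is meant to select one with $a\neq0$, with mean zero, and on which the index form $I$ is non-positive. The mean zero property comes from \cite[Lemma 4.2]{V}. Remark \ref{gap} shows that this lemma fails, at the min-max level itself, on stable Clifford hypersurfaces. Our second theorem shows that a different selection procedure would not help.

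\begin{theorem}\label{obstruction}
For every $n\geq2$ there is a compact embedded two-sided hypersurface $\Sigma\subset\RP^{n+1}$ of constant mean curvature $H>0$ which is not standard and satisfies
\[
I(\Phi_{a,b},\Phi_{a,b})>0\quad\text{whenever }(a,b)\neq(0,0)\text{ and }\int_\Sigma\Phi_{a,b}=0.
\]
\end{theorem}

\begin{remark}
We do not claim that these hypersurfaces are stable, and for $n=2$ they are not, by \cite{RR}. Theorem \ref{obstruction} is an obstruction to a method, not a counterexample to Statement \ref{statement}.
\end{remark}

The fields \eqref{Phi} go back to do Carmo, Ritor\'e and Ros \cite{dCRR}. Case (iii) is due to them, and our proof is a condensed form of theirs. The proof of (i) shortens the final part of the argument in \cite{V}. Together these two cases contain the theorem of Al\'{\i}as, Brasil and Perdomo \cite{ABP}, in which the second fundamental form has constant length. The ingredient we believe to be new is the field $a+\Phi_{a,-2a/H}$ used for (ii). Its image under the Jacobi operator is tangent to $\Sigma$, and this lets a count of dimensions replace the min-max procedure.

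There are related results for centrally symmetric sets in Gauss space. Barchiesi and Julin \cite{BJ} proved an analogue of Corollary \ref{balls}, also with a threshold independent of the dimension. Milman \cite{Mi} solved the planar problem by proving that the non-circular stationary ovals are unstable. Those ovals are the counterparts of the hypersurfaces in Theorem \ref{obstruction}, which are rotational hypersurfaces of the kind studied by Perdomo \cite{P}.

\section{Clifford hypersurfaces}\label{clifford}

Our conventions are $A=-dN$ and $h=nH=\tr A$. Let $n_1,n_2\geq1$ with $n_1+n_2=n$, and let $0<r<\frac\pi2$. The Clifford hypersurface $\Sp^{n_1}(\cos r)\times\Sp^{n_2}(\sin r)$ is given by
\[
x=\cos r\,z+\sin r\,w,\qquad N=\sin r\,z-\cos r\,w,
\]
where $z$ and $w$ are unit vectors in the two factors of $\R^{n_1+1}\oplus\R^{n_2+1}$. Its principal curvatures are $-\tan r$ and $\cot r$, with multiplicities $n_1$ and $n_2$. Hence
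\[
n+|A|^2=\lambda_1+\lambda_2,\qquad\lambda_1=\frac{n_1}{\cos^2r},\quad\lambda_2=\frac{n_2}{\sin^2r}.
\]
A product of spherical harmonics of degrees $k_1$ in $z$ and $k_2$ in $w$ has the parity of $k_1+k_2$ under $x\mapsto-x$. It is an eigenfunction of $-\Delta$ with eigenvalue
\begin{equation}\label{spectrum}
\frac{k_1(k_1+n_1-1)}{\cos^2r}+\frac{k_2(k_2+n_2-1)}{\sin^2r}.
\end{equation}
The quotient in $\RP^{n+1}$ is stable when every non-constant even eigenfunction has eigenvalue at least $\lambda_1+\lambda_2$. As computed in \cite{V}, this means $\frac{n_2}{n_1+2}\leq\tan^2r\leq\frac{n_2+2}{n_1}$.

The hypersurface $C_*$ has $n_1=1$ and $r=r_*$, where $\tan^2r_*=\frac{n-1}3$. It lies at an end of the stable range and satisfies
\begin{equation}\label{star}
h=2\tan r_*,\qquad h^2=\tfrac43(n-1),\qquad\lambda_2=3\lambda_1.
\end{equation}

\section{Results}

\subsection{Volume preserving stability}
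Let $\Sigma$ be a compact two-sided hypersurface of constant mean curvature immersed in $\RP^{n+1}$. Its Jacobi operator and index form are
\[
L=\Delta+n+|A|^2,\qquad I(f,g)=\int_\Sigma\langle\nabla f,\nabla g\rangle-(n+|A|^2)fg.
\]
We say \emph{stable} for volume preserving stable: $I(f,f)\geq0$ whenever $\int_\Sigma f=0$. A stable $\Sigma$ is connected, since $I$ is negative definite on locally constant functions. On vector or matrix valued functions, $L$ acts on each entry and $I$ is summed over the entries.

\begin{lemma}\label{equality}
Let $\Sigma$ be stable and let $F$ be a Lipschitz scalar, vector or matrix valued function with $\int_\Sigma F=0$ and $I(F,F)\leq0$. Then $F$ is smooth and $LF$ is constant.
\end{lemma}

\begin{proof}
Each entry $f$ has $I(f,f)=0$, so it minimizes $I$ among functions of mean zero. Thus $I(f,g)=0$ for all $g$ of mean zero. This says that $Lf$ is constant in the weak sense, and elliptic regularity applies.
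\end{proof}

\begin{lemma}\label{standard}
If $\Sigma$ is stable and has constant principal curvatures, at most two of them distinct, then $\Sigma$ is standard.
\end{lemma}

\begin{proof}
An umbilical $\Sigma$ covers either a geodesic sphere, which is simply connected, or $\RP^n$, which is one-sided. It is therefore standard.

A connected hypersurface of the sphere with exactly two distinct constant principal curvatures lies in a Clifford hypersurface \cite[Theorem 3.29]{CR}. So in the remaining case $\Sigma$ covers a Clifford quotient. Courant's nodal argument shows that there is only one sheet. Indeed, $L(z_1w_1)=0$, and the contractible set $\{z_1>0,\,w_1>0\}$ embeds in the quotient. Suppose it has two different lifts. Let $f$ be $z_1w_1$ on one, $-z_1w_1$ on the other, and $0$ elsewhere. Then $\int_\Sigma f=0$ and $I(f,f)=0$, but $f$ is not smooth. This contradicts Lemma \ref{equality}.
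\end{proof}

\subsection{The test matrices}
The pair $(x,N)$ is defined on $\Sigma$ up to a common sign. Hence the matrices
\[
U=NN^t-xx^t,\qquad V=Nx^t,\qquad E=xx^t+NN^t,\qquad T=Id-E
\]
are well defined on $\Sigma$. Here $T$ is the projection onto the tangent space, $U$ and $V$ have trace zero, and $\Phi_{a,b}=Ua+Vb$. We regard $A$ as a symmetric matrix of order $n+2$ with $AE=0$, and we put
\[
\bU=\int_\Sigma U,\qquad\bV=\int_\Sigma V.
\]
A field $W:\Sigma\to\R^{n+2}$ is called \emph{normal} if $EW=W$. The columns of $U$ and $V$ are normal.

\begin{lemma}\label{identities}
If $H$ is constant, then
\begin{gather}
LU=(n-|A|^2)E+2(A^2-T),\qquad LV=hE-2A,\label{LUV}\\
h\bU=\int_\Sigma(n-|A|^2)V,\qquad h\bV=\int_\Sigma(nxx^t-T),\label{means}\\
I(W,Vb)=-h\Big\langle\int_\Sigma W,\,b\Big\rangle\quad\text{for $W$ normal and }b\in\R^{n+2}.\label{pairing}
\end{gather}
\end{lemma}

\begin{proof}
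The Codazzi equation gives $\operatorname{div}A=\nabla h=0$. The Gauss and Weingarten formulas then give
\[
\Delta x=-nx+hN,\qquad\Delta N=-|A|^2N+hx.
\]
By the product rule,
\begin{align*}
\Delta(xx^t)&=-2n\,xx^t+h(V+V^t)+2T,\\
\Delta(NN^t)&=-2|A|^2NN^t+h(V+V^t)+2A^2,\\
\Delta V&=-(n+|A|^2)V+hE-2A,
\end{align*}
and \eqref{LUV} follows. The identities \eqref{means} are $\int(\Delta N)x^t=\int N(\Delta x)^t$ and $\int(\Delta x)x^t=-\int T$. Finally, $\langle W,LVb\rangle=h\langle W,b\rangle$ for normal $W$, which gives \eqref{pairing}.
\end{proof}

\begin{lemma}\label{scalar}
Let $\Sigma$ be connected. If a constant matrix $M$ satisfies $EM=\lambda E$ for a continuous function $\lambda$, then $\lambda$ is constant and $M=\lambda\,Id$.
\end{lemma}

\begin{proof}
We have $M^tx=\lambda x$ and $M^tN=\lambda N$. Since $M^t$ has finitely many eigenvalues, $\lambda$ is constant. Differentiating $M^tx=\lambda x$ shows that $M^t$ also acts as $\lambda$ on tangent vectors.
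\end{proof}

When $H\neq0$ we define
\[
\Psi=Id+U-\frac2HV,\qquad\Theta=(|A|^2+n-2)T+2A^2+\frac4HA.
\]

\begin{lemma}\label{key}
If $H$ is a non-zero constant, then for all $a,b\in\R^{n+2}$,
\begin{equation}\label{split}
I(\Psi a+Vb,\Psi a+Vb)=-\int_\Sigma\langle\Theta a,a\rangle-h\langle\bV b,b\rangle.
\end{equation}
If $\kappa_1,\dots,\kappa_n$ are the principal curvatures, the eigenvalue of $\Theta$ in the $i$-th principal direction is
\begin{equation}\label{squares}
\sum_{j\neq i}\Big(\kappa_j-\frac2h\Big)^2+3\Big(\kappa_i+\frac{2(n-1)}{3h}\Big)^2+(n+2)\Big(1-\frac{4(n-1)}{3h^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $L(Id)=(n+|A|^2)(E+T)$. By \eqref{LUV}, the coefficient of $E$ in $L\Psi$ is $(n+|A|^2)+(n-|A|^2)-2n=0$, and the remaining terms give $L\Psi=\Theta$. Now $\Theta a$ is tangent, while $\Psi a-a$ and $Vb$ are normal. Hence $I(\Psi a,\Psi a)=-\int\langle\Theta a,a\rangle$ and $I(\Psi a,Vb)=0$. Together with \eqref{pairing} this proves \eqref{split}.

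Since $\sum_{j\neq i}\kappa_j=h-\kappa_i$, the first sum in \eqref{squares} equals
\[
|A|^2-\kappa_i^2-4+\frac{4\kappa_i}h+\frac{4(n-1)}{h^2}.
\]
Adding the other two terms gives $|A|^2+n-2+2\kappa_i^2+\frac{4n}h\kappa_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Case \textup{(i)}]
Choose $(\alpha,\beta)\neq(0,0)$ so that $F=\alpha U+\beta V$ has mean zero. By \eqref{LUV},
\[
LF=\lambda E+2\big(\alpha(A^2-T)-\beta A\big),\qquad\lambda=\alpha(n-|A|^2)+\beta h.
\]
The columns of $F$ are normal, so $\langle F,LF\rangle=\lambda\tr F=0$. By Lemma \ref{equality} the matrix $LF$ is constant, and by Lemma \ref{scalar} it equals $\lambda\,Id$. Its trace is $L(\tr F)=0$, so $LF=0$. Every principal curvature therefore solves $\alpha(\kappa^2-1)=\beta\kappa$, and Lemma \ref{standard} applies.
\end{proof}

\begin{proof}[Case \textup{(ii)}]
Here $h\neq0$. If $\bV$ were zero, the previous proof with $\alpha=0$ would give $A=0$, which is impossible. So $\bV$ is non-zero, has trace zero, and is symmetric by \eqref{means}. Fix $b$ with $h\langle\bV b,b\rangle>0$.

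The condition $\int_\Sigma(\Psi a+tVb)=0$ consists of $n+2$ linear equations in the $n+3$ unknowns $(a,t)$. Take a non-zero solution. Stability and \eqref{split} give
\[
\int_\Sigma\langle\Theta a,a\rangle+t^2h\langle\bV b,b\rangle\leq0.
\]
By \eqref{squares}, $\Theta\geq0$. Hence $t=0$, $a\neq0$, and $\Theta a=0$ everywhere.

If $h^2>\frac43(n-1)$, then $\Theta$ is positive definite on tangent vectors, so $Ta=0$. Thus $\langle x,a\rangle$ is locally constant and $\Sigma$ is a geodesic sphere.

Suppose $h^2=\frac43(n-1)$. On the closure of $\{Ta\neq0\}$, formula \eqref{squares} forces the principal curvatures to be $-\frac h2,\frac2h,\dots,\frac2h$. Off this closure $\langle x,a\rangle$ is locally constant, so they all equal $H$. By continuity and connectedness, one of the two alternatives holds on all of $\Sigma$. By Lemma \ref{standard} and \eqref{star}, $\Sigma$ is the quotient of $C_*$ or a geodesic sphere.
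\end{proof}

\begin{proof}[Case \textup{(iii)}]
Now \eqref{pairing} says that each $Vb$ is $I$-orthogonal to every normal field.

Suppose first that $\bV$ is invertible. Then $F=U-V\bV^{-1}\bU$ has mean zero and $I(F,F)=I(U,U)=0$, so $LF$ is constant. Since $E\,LF=(n-|A|^2)E$, Lemma \ref{scalar} shows that $|A|$ is constant. Then \eqref{means} gives $|A|^2=n$. A minimal hypersurface of $\Sp^{n+1}$ with $|A|^2\equiv n$ is locally a Clifford hypersurface \cite{CdCK,L}, and Lemma \ref{standard} applies.

Suppose instead that $\bV b=0$ for a unit vector $b$. By Lemma \ref{equality}, $c=LVb=-2Ab$ is constant. It is everywhere tangent, so $\langle x,c\rangle\equiv0$, and differentiating gives $c=Tc=0$. Hence $Ab=0$ and $\langle N,b\rangle^2$ is constant. If this constant is non-zero, then $\Delta N=-|A|^2N$ gives $A=0$. If it is zero, consider $u=\langle x,b\rangle$ on a component of the lift of $\Sigma$ to the sphere. It satisfies $u^2+|\nabla u|^2=1$ and $\nabla^2u=-ug$. By Obata's theorem \cite{O}, a closed connected manifold with a non-zero solution of the last equation is isometric to the unit sphere. The scalar curvature is $n(n-1)-|A|^2$, so again $A=0$. Lemma \ref{standard} completes the proof.
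\end{proof}

\begin{remark}
Let $H\neq0$. By \eqref{means}, hypothesis (i) holds when $|A|$ is constant. It also holds when $\Sigma$ is embedded and invariant under a group $G\subset O(n+2)$ for which $\R^{n+2}$ is irreducible, or is the sum of two inequivalent irreducible subspaces. Indeed, $\bU$ and $\bV$ are then symmetric matrices of trace zero commuting with $G$, and by Schur's lemma these form a space of dimension at most one.
\end{remark}

\subsection{The isoperimetric problem}
Let $\Omega\subset\RP^{n+1}$ be an isoperimetric region. We use three known facts.
\begin{enumerate}
\item[(a)] Outside a closed set of Hausdorff dimension at most $n-7$, the boundary $\partial\Omega$ is a smooth hypersurface $\Sigma$ of constant mean curvature. It is stable for compactly supported functions \cite{M}.
\item[(b)] There are $\varphi_k\in C_c^\infty(\Sigma)$ with $0\leq\varphi_k\leq1$, $\varphi_k\to1$ almost everywhere, and $\int_\Sigma|\nabla\varphi_k|^2\to0$ \cite{MR}.
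\item[(c)] Let $N$ point into $\Omega$, and let $t_0$ be the first positive zero of $\cos t+H\sin t$. Then
\[
|\RP^{n+1}\setminus\Omega|\leq|\Sigma|\int_0^{t_0}(\cos t+H\sin t)^n\,dt.
\]
This is the Heintze--Karcher inequality \cite{HK}, in the form that Gromov \cite{G} established for isoperimetric boundaries.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{balls}]
Let $v$ and $p$ be the volume and perimeter of $\Omega$, divided by $|\RP^{n+1}|$. Put $c^{-1}=\int_0^{\pi/2}\sin^nt\,dt$. The ball of the same volume has radius $R$, where $v=c\int_0^R\sin^nt\,dt$. Comparison with this ball and the Cauchy--Schwarz inequality give
\[
p^2\leq\Big(cn\int_0^R\cos t\,\sin^{n-1}t\,dt\Big)^2\leq v\,cn^2\int_0^{\pi/2}\cos^2t\,\sin^{n-2}t\,dt=\frac{n^2v}{n-1}.
\]
On $[0,t_0)$ the function $\log(\cos t+H\sin t)$ has second derivative at most $-1$, so it is at most $Ht-t^2/2$. By (c), $1-v\leq p\sqrt{2\pi/n}\,e^{nH^2/2}$. With $s=\frac{n-1}n\in[\frac12,1]$ we obtain
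\[
(1-v)^2\leq2\pi v\,e^{nH^2}/s.
\]
The convex function $e^{4s/3}/s$ is less than $4$ at $s=\frac12$ and at $s=1$. So $h^2\leq\frac43(n-1)$ would imply $(1-v)^2<8\pi v$, which is false for $v\leq\frac1{28}$. Therefore $h^2>\frac43(n-1)$. Also $H>0$, since for $H\leq0$ the same estimate holds with $e^{nH^2}$ replaced by $1$.

We treat the singular set as in \cite{MR}. Fix $\psi\in C_c^\infty(\Sigma)$ with $\int\psi=1$. Stability for $\varphi_k-(\int\varphi_k)\psi$ and Fatou's lemma give $|A|\in L^2(\Sigma)$. Let $f$ be smooth and bounded, with $\nabla f\in L^2$ and mean zero. Testing with $\varphi_kf-(\int\varphi_kf)\psi$ and passing to the limit gives $I(f,f)\geq0$. Our test matrices are bounded, with gradients in $L^2$ and Laplacians in $L^1$. Inserting $\varphi_k$ therefore justifies each integration by parts in Lemmas \ref{identities} and \ref{key}.

The proof of case (ii) now applies, with Lemma \ref{scalar} used on a component of $\Sigma$. It gives a unit vector $a$ with $Ta=0$ on $\Sigma$. Every component of $\Sigma$ thus lies in a geodesic sphere centered at $[a]$, whose radius $\rho$ is determined by $\cot\rho=H$. Hence $\Omega$ is the ball bounded by this sphere or its complement. Since $H>0$ for the inner normal, it is the ball.
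\end{proof}

\section{Proof of Theorem \ref{obstruction}}

We first locate the gap in \cite{V}.

\begin{remark}\label{gap}
Let $\mathcal M=SO(n+2)\times\Sp^{n+1}$. The min-max procedure of \cite{V} is applied to
\[
\mathcal F(\varphi,a,t)=I(\Phi_{a,t\varphi a},\Phi_{a,t\varphi a}),\qquad(\varphi,a,t)\in\mathcal M\times\R.
\]
Lemma 4.2 there asserts that, if $H>0$, then $\Phi_{a,t\varphi a}$ has mean zero at every critical point. However, $\mathcal F$ does not depend on $\varphi$ at $t=0$. Criticality there controls only the component of the mean along $\varphi a$.

For a counterexample, take a Clifford quotient with $n_1=n_2$ and $r$ slightly less than $\frac\pi4$. It is stable, and both $h$ and $\beta=\cot r-\tan r$ are positive. We have $A^2-T=\beta A$ and $|A|^2-n=\beta h$. By Lemma \ref{identities}, $L(U+\beta V)=0$, $\bU=-\beta\bV$, and
\[
I(\Phi_{a,b},\Phi_{a,b})=-h\langle\bV(b-\beta a),\,b-\beta a\rangle.
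\]
The matrix $\bV$ is a scalar $\nu>0$ on $\R^{n_1+1}$ and a negative scalar on $\R^{n_2+1}$. Choose $(\varphi,a)$ so that $a$ and $\varphi a$ are orthonormal vectors of $\R^{n_1+1}$. Then
\[
\mathcal F(\varphi,a,t)=-h\nu(\beta^2+t^2),
\]
and $(\varphi,a)$ minimizes $\mathcal F(\cdot,\cdot,0)$. So $(\varphi,a,0)$ is a critical point, and yet $\int_\Sigma\Phi_{a,0}=-\beta\nu a\neq0$.

A map $\mathcal M\to\mathcal M\times\R$ homotopic to the zero section has a first component of degree one, so its image meets the line $\{(\varphi,a)\}\times\R$. The max-min value $m_1$ of \cite{V} is therefore $-h\nu\beta^2<0$ in this example, whereas the argument there concludes that $m_1=0$.
\end{remark}

We use the following theorem of Crandall and Rabinowitz \cite{CrR}. Let $X$ and $Y$ be Banach spaces, and let $G$ be a smooth map from a neighborhood of $(r_*,0)$ in $\R\times X$ to $Y$, with $G(r,0)=0$. Suppose that $D_uG(r_*,0)$ has kernel $\R u_0\neq0$ and range of codimension one, and that this range does not contain $D_rD_uG(r_*,0)u_0$. Then $G$ vanishes along a continuous curve $(r(s),su_0+o(s))$ with $r(0)=r_*$.

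\begin{proof}[Proof of Theorem \ref{obstruction}]
\emph{Step 1: the hypersurfaces.} For an even $\pi$-periodic function $\rho(\theta)$ close to $r_*$, consider
\[
x(\theta,w)=\big(\cos\rho(\theta)\,e^{i\theta},\ \sin\rho(\theta)\,w\big),\qquad w\in\Sp^{n-1}.
\]
This is an antipodally invariant graph over $C_*$, so its quotient is embedded and two-sided. Let $h[\rho]$ be the trace of its second fundamental form. Put $G(r,u)=h[r+u]-h[r]$, where $X$ and $Y$ consist of the even $\pi$-periodic functions of class $C^2$ and $C^0$. Then $-D_uG(r,0)$ is the Jacobi operator of the Clifford hypersurface. It multiplies $\cos2k\theta$ by
\[
\frac{1-4k^2}{\cos^2r}+\frac{n-1}{\sin^2r}.
\]
At $r=r_*$ this number vanishes only for $k=1$, and its derivative in $r$ is then negative. We obtain non-constant functions $\rho$, converging to $r_*$ in $C^2$, for which $h[\rho]$ is a positive constant. They are smooth because they solve a regular ordinary differential equation. Let $\Sigma$ be the quotient for such a $\rho$ sufficiently close to $r_*$.

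Let $\kappa_0$ be the principal curvature in the $\theta$ direction and $\kappa_1$ the other one. They are distinct, since $\Sigma$ is close to $C_*$. If $|A|$ were constant, both would be constant. The $\R^n$ component of $N$ is $-\kappa_1\sin\rho\,w$, so $N_\theta=-\kappa_0x_\theta$ would give $(\kappa_1-\kappa_0)(\sin\rho)'=0$, a contradiction. Thus $|A|$ is not constant, and $\Sigma$ is not standard.

\emph{Step 2: a space of normal fields on which $I\leq0$ has dimension at most $n+4$.} On the quotient of $C_*$, a normal field is $W=fz+gw$ with $f$ and $g$ odd, and
\[
I(W,W)=\int|\nabla f|^2-\lambda_2f^2+|\nabla g|^2-\lambda_1g^2.
\]
By \eqref{spectrum} and \eqref{star}, the two lowest eigenvalues of $-\Delta$ on odd functions are $\lambda_1<\lambda_2$. Their eigenspaces are spanned by the $2$ coordinates of $z$ and the $n$ coordinates of $w$, respectively. Require $f$ to be orthogonal to both eigenspaces and $g$ to the first. This defines a subspace of codimension $n+4$ on which $I$ is coercive for the $H^1$ norm.

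On any of our graphs, a normal field is $fx+gN$ for a pair of odd functions on $\Sp^1\times\Sp^{n-1}$, and its index form is
\[
\int|\nabla f|^2+|\nabla g|^2-|A|^2f^2-2hfg-ng^2.
\]
As a bounded form on $H^1$, this depends continuously on $\rho\in C^2$. So coercivity on a subspace of codimension $n+4$ persists on $\Sigma$, which proves the claim.

\emph{Step 3: a normal field $W$ with $\int_\Sigma W=0$ and $I(W,W)\leq0$ satisfies $LW=0$.} Let $K=V-V^t$. Its columns are normal, and $LK=0$ by \eqref{LUV}. If $Kc\equiv0$, then $\langle x,c\rangle\equiv\langle N,c\rangle\equiv0$, and differentiating the first identity gives $c=0$. For non-zero $e\in\R^2\times\{0\}$ we have
\[
I(Ve,Ve)=-h\langle\bV e,e\rangle<0
\]
on the quotient of $C_*$, and hence on $\Sigma$. It follows that
\[
Z=\{Kc+Ve:\ c\in\R^{n+2},\ e\in\R^2\times\{0\}\}
\]
has dimension $n+4$, and that $I\leq0$ on $Z$.

By \eqref{pairing} and $LK=0$, the field $W$ is $I$-orthogonal to $Z$. So $I\leq0$ on $Z+\R W$, and Step 2 gives $W=Kc+Ve\in Z$. Then $0=I(W,Ve)=I(Ve,Ve)$, so $e=0$ and $LW=0$.

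\emph{Step 4: conclusion.} Suppose that $\Phi_{a,b}$ has mean zero and that $I(\Phi_{a,b},\Phi_{a,b})\leq0$. By Step 3 and \eqref{LUV}, the vector $y=(n-|A|^2)a+hb$ satisfies $Ey\equiv0$. We finish with an observation from \cite{V}. Differentiating $\langle x,y\rangle=0$ at a critical point of $|A|^2$ gives $Ty=0$, so $y=0$ at that point. Thus $y$ vanishes at both a maximum and a minimum of $|A|^2$. These two values of $|A|^2$ differ, so $a=0$. Since $h>0$, also $b=0$.
\end{proof}

\end{document}
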